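\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\para}[1]{\par\vspace{2mm}\noindent\textbf{#1}\,---\,}
\newcommand{\LSP}{\Lambda_{\rm sp}}
\newcommand{\vz}{\vec\zeta}
\newcommand{\vZ}{\vec{\mathcal Z}}
\newcommand{\vn}{\vec\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{The Tower--Species Pattern to All Orders in Calabi--Yau Vector Multiplet Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At infinite distance in moduli space, a tower of states becomes light and lowers the quantum gravity cut-off. Castellano, Ruiz and Valenzuela conjectured that the two scales obey $\vn\log m\cdot\vn\log\LSP\to\frac1{d-2}$. We prove a stronger form of this relation for BPS states at every infinite distance boundary of the vector multiplet moduli space of type IIB string theory on any Calabi--Yau threefold. When the cut-off is measured by the tension of an axionic string, the relation has no power corrections. Its error is exponentially small in the number of species, uniformly over all trajectories. An instanton-corrected tension obeys the relation exactly, also in the interior of moduli space. The cut-offs obtained by counting light charges obey it asymptotically, and the conjectured bounds on the slopes of both scales follow. The proof rests on charge quantization and does not assume the Emergent String Conjecture.
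\end{abstract}
\maketitle

\para{INTRODUCTION}
A gravitational effective field theory (EFT) in $d$ dimensions with $N_{\rm sp}$ light species fails at the species scale $\LSP=N_{\rm sp}^{-1/(d-2)}$, in Planck units \cite{Dvali}. The Distance Conjecture \cite{OV} predicts a light tower at every infinite distance boundary of moduli space, so this cut-off falls to zero there. Knowing how fast it falls, relative to the tower, tells us over what range of fields and energies the EFT can be used.

Castellano, Ruiz and Valenzuela \cite{CRV1} proposed that the mass $m$ of the lightest tower always satisfies
\begin{equation}\label{pattern}
\vz\cdot\vZ\longrightarrow\frac1{d-2}\,,\qquad \vz=-\vn\log m\,,\quad \vZ=-\vn\log\LSP\,.
\end{equation}
They checked this in many string vacua, including large volume limits of Calabi--Yau compactifications \cite{CRV2}. It was later derived for ``regular'' geodesic limits by assuming the Emergent String Conjecture recursively \cite{LLW,Taxonomy}. Beyond leading order, Rudelius found an exact version for mutually local BPS particles and strings in five dimensions, where the prepotential is exactly cubic \cite{Rudelius}. In four dimensions the prepotential receives quantum corrections. Corrections to \eqref{pattern} were computed for orbifold and Enriques examples in \cite{BS}, with $N_{\rm sp}$ identified with the genus-one free energy.

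In this note we treat all infinite distance limits in the vector multiplet sector of 4d $\mathcal N=2$ Calabi--Yau vacua. Let $y_*$ be the largest saxion associated with an infinite distance divisor, and let $T$ be the tension of its axionic string. We show that $y_*$ is of the order of $N_{\rm sp}$, and that $\Lambda=\sqrt T$ is of the order of the species scale. With $\vZ=-\vn\log\Lambda$, we prove
\begin{equation}\label{main}
\Big|\,\vz\cdot\vZ-\frac12\,\Big|\;\le\;C\,\sqrt{1+2|\vz|^2}\;\;y_*^4\,e^{-2\pi y_*}
\end{equation}
for every BPS charge below an explicit threshold. This includes the lightest states of bounded charge-to-mass ratio, and all such states parametrically below $\Lambda$. The constant $C$ is uniform near the boundary. The trajectory need not be geodesic, the saxions may have any hierarchy, and the metric may degenerate when instantons are dropped \cite{BGH2}. Both the exponent $2\pi$ and the order of the threshold are optimal.

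Several ingredients come from earlier work. Axionic (EFT) strings were related to infinite distance limits in \cite{LMMV}, and to the species scale in \cite{MRVV}. Products of string and particle vectors in the presence of shift symmetries were studied in \cite{GRV,ACM}. Asymptotic Hodge theory was applied to light towers in \cite{GPV}, to charge-to-mass ratios in \cite{GV,BGH}, and to quantum gravity constraints on $\mathcal N=2$ supergravity in \cite{KW}. Some of our leading-order consequences may overlap with \cite{ACM,KW}, which we have not compared in detail. Our contribution is the uniform all-orders estimate \eqref{main}, its exact counterpart, and the bounds that follow along arbitrary trajectories.

\para{SYSTEMATICS IN SPECIAL GEOMETRY}
Consider 4d $\mathcal N=2$ supergravity with $n$ vector multiplets, in Planck units. Charges lie in a lattice $H_{\mathbb Z}$ with Dirac pairing $\la\cdot,\cdot\ra$. The period vector $\Pi$ defines the K\"ahler potential by $e^{-K}=i\la\Pi,\bar\Pi\ra$. Put $V=e^{K/2}\Pi$, and let $e_a=D_aV$ be its K\"ahler covariant derivatives in a unitary frame. Then
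\begin{equation}
i\la V,\bar V\ra=1\,,\qquad i\la e_a,\bar e_b\ra=-\delta_{ab}\,,\qquad D_a\bar V=0\,,
\end{equation}
and all other pairings among $V,e_a,\bar e_a,\bar V$ vanish. These four sets of vectors span $H^{3,0},H^{2,1},H^{1,2},H^{0,3}$. They are orthonormal for the Hodge norm $\|\cdot\|$. We write $F$ for the Hodge filtration, so that $F^2=H^{3,0}\oplus H^{2,1}$.

In the normalization of \cite{CRV1}, real functions have $\vn f\cdot\vn g=2\re(\overline{\partial_af}\,\partial_ag)$, with $a$ summed. Nothing below depends on the hypermultiplets, so this is the product on the full moduli space.

A charge $q$ has central charges $Z=Z_q=\la q,V\ra$ and $Z_a=\la q,e_a\ra$. Its BPS mass is $m=|Z|$, and its physical charge $Q$ is given by $Q^2=\frac12\|q\|^2=m^2+\bar Z_aZ_a$. Hence
\begin{equation}\label{zeta}
\partial_a\log m=\frac{Z_a}{2Z}\,,\qquad \frac{Q^2}{m^2}=1+2|\vz|^2\,.
\end{equation}

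A string is labelled by the logarithm $N\in\mathfrak{sp}(H_{\mathbb R})$ of its monodromy. The form $\la\cdot,N\cdot\ra$ is symmetric, and we define
\begin{equation}\label{T}
T=\la V,N\bar V\ra\in\mathbb R\,,\qquad \omega=\la V,NV\ra\,,\qquad \omega_a=\la e_a,NV\ra\,.
\end{equation}
Suppose that $N$ generates an exact shift symmetry of $t=x+iy$, so that $\partial_t\Pi=N\Pi$. Then $\omega=\omega_a=0$, and $T=-\frac12\partial_yK$ is the EFT string tension of \cite{LMMV}. In general the shift symmetry is broken by instantons, and we use \eqref{T} with the exact periods. The breaking is measured by $\epsilon=(|\omega|^2+\bar\omega_a\omega_a)^{1/2}$, which is the distance from $NV$ to $F^2$.

\begin{theorem}\label{thm1}
The following identities hold wherever $m\neq0$.

(a) For every $N$,
\begin{equation}\label{identity}
\vn\log m\cdot\vn T=T+\re\frac{iZ_{Nq}+\bar Z_a\omega_a-\bar Z\omega}{Z}\,.
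\end{equation}

(b) If $\la p,q\ra=0$, then $\cA=\im(\bar Z_qZ_p)$ satisfies $\vn\log m\cdot\vn\cA=(|\vz|^2+\frac12)\cA$.

(c) If $Nq=0$, then $\hat T=T-\re(\omega\bar Z/Z)$ satisfies $\vn\log m\cdot\vn\hat T=\hat T$. Thus $m$ and $|\hat T|^{1/2}$ obey the pattern exactly wherever $\hat T\neq0$.
\end{theorem}

\begin{proof}
Expand the charge as
\begin{equation}\label{expand}
q=i\bar ZV-i\bar Z_ae_a+iZ_a\bar e_a-iZ\bar V\,.
\end{equation}
(a) Pair \eqref{expand} with $N\bar V$. Since $\la q,N\bar V\ra=-\bar Z_{Nq}$ and $\partial_aT=\la e_a,N\bar V\ra$, we get
\[
\bar Z_a\partial_aT=\bar ZT-i\bar Z_{Nq}+Z_a\bar\omega_a-Z\bar\omega\,.
\]
Divide by $\bar Z$, take the real part and use \eqref{zeta}.

(b) Write $Z_{p,a}=\la p,e_a\ra$. Pairing \eqref{expand} with $p$ gives $\im(\bar Z_aZ_{p,a})=\cA$. Also $\partial_a\cA=(\bar ZZ_{p,a}-Z_a\bar Z_p)/2i$. Therefore
\[
\vn\log m\cdot\vn\cA=\tfrac12\im(\bar Z_aZ_{p,a})-\tfrac12\bar Z_aZ_a\im(\bar Z_p/\bar Z)=\tfrac12\cA+|\vz|^2\cA\,.
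\]

(c) Put $v=\im(\bar ZV)/m$. Then $\hat T=2\la v,Nv\ra$ and $\la p,v\ra=\cA/m$. By (b), the vector $(\vn\log m\cdot\vn)v-\frac12v$ pairs to zero with every $p$ such that $\la p,q\ra=0$. It is therefore a multiple of $q$, which $N$ annihilates.
\end{proof}

The equation for $v$ is a form of Denef's attractor equation \cite{Denef}. Part (c) is a four-dimensional analogue of \cite{Rudelius} that includes all worldsheet instantons. However, $\hat T$ depends on the phase of $Z$. We want one cut-off for all towers, so from now on we use $\Lambda=\sqrt T$ and $\vZ=-\vn\log\Lambda$. Part (a) gives
\begin{equation}\label{defect}
\Big|\,\vz\cdot\vZ-\frac12\,\Big|\le\frac{|Z_{Nq}|+Q\,\epsilon}{2mT}\,.
\end{equation}

\para{A one-modulus Toy Model}
Take the prepotential $\mathcal F=-\frac\kappa6t^3+f(t)$. Then
\[
\Pi=(1,\,t,\,\mathcal F',\,2\mathcal F-t\mathcal F')\,,\qquad N\Pi=(0,\,1,\,-\kappa t,\,-\mathcal F')\,,
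\]
so $T=2e^K(\kappa y^2+\re f')$ and $\omega=2e^Kf'$. The D0-brane has $Z=e^{K/2}$ and $Nq=0$. For it, \eqref{identity} reads
\begin{equation}
\vz\cdot\vZ-\frac12=\frac{e^K}{2T}\re\Big[\frac{K_{\bar t}}{K_{t\bar t}}\big(f''+2K_tf'\big)-2f'\Big]\,.
\end{equation}
The $\alpha'^3$ correction is a constant $f$, for which $e^{-K}\propto y^3+b$. It changes both lengths, to $|\vz|^2=\frac32(1-2b/y^3)^{-1}$ and $|\vZ|^2=\frac16(1-2b/y^3)$, but leaves the product equal to $\frac12$. The first instanton, $f'''=-n_1e^{2\pi it}$, gives
\begin{equation}\label{sharp}
\vz\cdot\vZ-\frac12=\frac{n_1}{4\pi\kappa y}\,e^{-2\pi y}\big[\cos2\pi x+O(1/y)\big]\,.
\end{equation}
So the exponent in \eqref{main} cannot be improved.

A threshold on the charges is also necessary. For $f=0$ and $x=0$, the D2-brane has $m\sim Q\sim y^{-1/2}$ and $Nq\ne0$. It gives $\vz\cdot\vZ=\frac16$.

\para{General infinite distance limits}
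We now assume that the monodromy is integral and that the moduli space has a normal crossing compactification. Up to a finite cover, both hold for the complex structure moduli of a Calabi--Yau threefold. No other property of the threefold is used.

Fix a boundary point. On a local finite cover it is the origin of coordinates $z_j=e^{2\pi it_j}$, with $t_j=x_j+iy_j$ and $j=1,\dots,n$. The monodromies are $e^{N_j}$, where the $N_j$ are rational, nilpotent and commuting. Directions along the boundary are included by allowing $N_j=0$. Up to relabelling and taking closures, a neighbourhood of the point is covered by the sector
\begin{equation}
0\le x_j\le1\,,\qquad y_1\ge\dots\ge y_n\ge y_0\,,
\end{equation}
with $y_0$ large and fixed. There are finitely many relabellings, so it suffices to treat one sector.

Put $\rho_j=y_j/y_{j+1}\ge1$, with $y_{n+1}=1$, so that $\prod_{i\ge j}\rho_i=y_j$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ denote bounds with constants that are uniform on the sector and independent of the charge. We use three standard results.

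\emph{(H1) Normal form} \cite{Schmid,CK}. We have $F=e^{t\cdot N}g(z)F_0$, where $t\cdot N=\sum t_jN_j$ and $N_jF_0^p\subset F_0^{p-1}$. The map $g$ takes values in $Sp(H_{\mathbb C})$, is holomorphic at the origin, and has $g(0)=1$. It commutes with $N_j$ on $z_j=0$. We fix the K\"ahler frame by $\Pi=e^{t\cdot N}g\,a_0$, where $a_0$ spans $F_0^3$.

\emph{(H2) Weight filtrations} \cite{Schmid,CK}. Let $W^j$ be the weight filtration of $N_{(j)}=N_1+\dots+N_j$, centred at zero. Every positive combination of $N_1,\dots,N_j$ has the same filtration. It is preserved by all operators commuting with $N_{(j)}$, and
\[
(W^j_\ell)^\perp=W^j_{-\ell-1}\,,\qquad N_iW^j_\ell\subset W^j_{\ell-2}\quad(i\le j)\,.
\]
Let $d_j$ be the largest integer with $N_{(j)}^{d_j}a_0\neq0$. The values $d_j=0,1,2,3$ are the types I, II, III, IV. They do not decrease with $j$, and $a_0\in W^j_{d_j}\setminus W^j_{d_j-1}$. The weights of $W^j$ satisfy $|\ell|\le\max(d_j,1)$. If $d_j=0$, then $W^j_{-1}$ is the image of $N_{(j)}$. If $d_j=2$ or $3$, then $W^j_{-2}=W^j_{-d_j}$ is the image of $N_{(j)}^{d_j}$, and has dimension $2$ or $1$ respectively.

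\emph{(H3) Norm estimate} \cite{CKS,Kashiwara}. There is a rational splitting $H=\bigoplus_{\ell\in\mathbb Z^n}H_\ell$ with $W^j_r=\bigoplus_{\ell_j\le r}H_\ell$. There is also a complex one that splits $F_0$ as well. For either, with $|\cdot|$ a fixed norm,
\begin{equation}\label{norm}
\|u\|^2\asymp\|e^{t\cdot N}u\|^2\asymp\sum_\ell|u_\ell|^2\prod_j\rho_j^{\ell_j}\,.
\end{equation}

The boundary point is at infinite distance exactly when $d_n>0$ (see \cite{Monnee} and references therein). Let $k$ be the first index with $N_ka_0\ne0$, and set
\begin{equation}
N=N_k\,,\qquad y_*=y_k\,,\qquad m_0=e^{K/2}\,,\qquad \eta(y)=y^3e^{-2\pi y}\,,\qquad\eta_*=\eta(y_*)\,.
\end{equation}
Then $y_*\to\infty$ on every path approaching the point. The indices $j<k$ have $d_j=0$. They include conifold divisors, and their saxions may be arbitrarily larger than $y_*$.

\begin{theorem}\label{thm2}
There are constants $c_0,c_1>0$ such that the following hold for all sufficiently large $y_*$.

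(i) $T\asymp1/y_*$ and $\Lambda^3\lesssim m_0\lesssim\Lambda$.

(ii) There is an integral charge $q_0$, annihilated by all $N_j$, with $m\asymp Q\asymp m_0$. Every integral charge with $Q<c_0m_0$ has $m\lesssim\eta_*Q$.

(iii) Every integral charge with $m\ne0$ and $Q\le c_1y_*m_0$ satisfies \eqref{main}.
\end{theorem}

By (ii), $m_0$ is the smallest mass scale among charges with bounded $Q/m$, that is, with bounded $|\vz|$. By (i), the threshold in (iii) satisfies $y_*m_0\gg m_0$ and $y_*m_0\gtrsim\Lambda$. So the pattern holds for any BPS tower of bounded slope that lies at the scale $m_0$ or parametrically below $\Lambda$. The D2-brane of the toy model has $Q\asymp y_*m_0$, so the order of the threshold is optimal.

The proof needs an estimate for the instantons in $z_j$ that is not spoiled by powers of larger saxions. We obtain it by a telescoping argument of the kind used in \cite{CK}.

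\begin{lemma}\label{lem1}
Let $B(z)$ be a matrix holomorphic at the origin. Suppose that it vanishes on $z_1=\dots=z_j=0$, and commutes with $N_i$ on $z_i=0$ for each $i<j$. Then $\tilde B=e^{t\cdot N}Be^{-t\cdot N}$ has Hodge operator norm $O(\eta(y_j))$.
\end{lemma}

\begin{proof}
Let $B_i$ be $B$ with $z_1,\dots,z_i$ set to zero, so that $B=\sum_{i\le j}(B_{i-1}-B_i)$. The $i$-th term has entries $O(|z_i|)$. It commutes with $N_1,\dots,N_{i-1}$, so it does not raise $\ell_1,\dots,\ell_{i-1}$. It raises each remaining label by at most $6$. By \eqref{norm}, it contributes at most a constant times $|z_i|\prod_{l\ge i}\rho_l^3=\eta(y_i)\le\eta(y_j)$.
\end{proof}

Let $g_j$ be $g$ with $z_1,\dots,z_j$ set to zero, and define
\[
F_j=e^{t\cdot N}g_jF_0\,,\qquad \Pi_j=e^{t\cdot N}g_ja_0\qquad(j\ge1)\,.
\]
Apply the lemma to $B=g_jg^{-1}-1$. It shows that $F_j$ is obtained from $F$ by a symplectic map within $O(\eta(y_j))$ of the identity. The period domain is homogeneous under $Sp(H_{\mathbb R})$ and open in its complex orbit. Hence $F_j$ is a polarized Hodge structure, whose norm and Hodge projectors differ from those of $F$ by $O(\eta(y_j))$. In particular,
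\begin{equation}\label{trunc}
\|V-e^{K/2}\Pi_j\|\lesssim\eta(y_j)\,.
\end{equation}
Take $j=n$ and use the complex splitting, in which $a_0\in H_{(d_1,\dots,d_n)}$. This gives
\begin{equation}\label{K}
e^{-K}\asymp\prod_{j\ge k}\rho_j^{d_j}\,,\qquad\text{so}\qquad y_*\lesssim e^{-K}\lesssim y_*^3\,.
\end{equation}
Next apply the lemma to $B=z_k(\partial_{z_k}g)g^{-1}$. The vector $\partial_{t_k}\Pi=(N+2\pi i\tilde B)\Pi$ lies in $F^2$, which bounds $\epsilon$. Also, $N$ preserves $W^j$ for $j<k$ and lowers it by two for $j\ge k$, which bounds its norm through \eqref{norm}. The two bounds are
\begin{equation}\label{epsN}
\epsilon\lesssim\eta_*\,,\qquad \|N\|\lesssim1/y_*\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) The upper bound on $T$ follows from \eqref{epsN}. For the lower bound, note that $N_j\Pi_k=0$ for $j<k$, so $\Pi_k$ does not depend on these $t_j$. Fix $t_{k+1},\dots,t_n$. Then
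\[
P(y)=i\la\Pi_k,\bar\Pi_k\ra
\]
is a polynomial in $y=y_k$, independent of $x_k$. For $y\ge y_*$, consider the point of the sector obtained by multiplying $y_1,\dots,y_k$ by $y/y_*$. This changes only $\rho_k$. By \eqref{trunc} and \eqref{K},
\begin{equation}\label{Pgrowth}
P(y)\asymp(y/y_*)^{d_k}P(y_*)\,.
\end{equation}
Since $\partial_{t_k}\Pi_k=N\Pi_k$, equations \eqref{trunc} and \eqref{epsN} give, at the same point,
\begin{equation}\label{TP}
T=\frac{P'}{2P}+O\Big(\frac{\eta}{y}\Big)\,,\qquad i\la NV,N\bar V\ra=\frac{P''}{4P}+O\Big(\frac\eta{y^2}\Big)\,.
\end{equation}
Let $\beta\ge0$ be the squared norm of the $(2,1)$ part of $NV$. The $(3,0)$ part has norm $|T|$, so $i\la NV,N\bar V\ra=T^2-\beta+O(\epsilon^2)$. Hence
\begin{equation}\label{beta}
\beta=-\tfrac14(\log P)''+O(\eta/y^2)\,.
\end{equation}
Integrating gives $(\log P)'(y)\le(\log P)'(y_*)+O(y_*e^{-2\pi y_*})$ for all $y\ge y_*$. By \eqref{Pgrowth} and $d_k\ge1$, there is a fixed $L>1$ with $\log P(Ly_*)-\log P(y_*)\ge1$. Therefore
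\[
(\log P)'(y_*)\ge\frac1{(L-1)y_*}-O(y_*e^{-2\pi y_*})\,,
\]
and $T\gtrsim1/y_*$. The bounds on $m_0$ now follow from \eqref{K}.

(ii) The rational subspace $S=\bigcap_jW^j_{-d_j}$ has $S^\perp=\sum_jW^j_{d_j-1}$. The complex splitting shows that $a_0\notin S^\perp$. Choose an integral $q_0\in S$ with $\la q_0,a_0\ra\ne0$. (A charge of this kind is also used in \cite{Monnee}.) It lies in the lowest step of $W^n$, so every $N_j$ annihilates it. Thus $\la q_0,\Pi\ra=\la q_0,ga_0\ra$ is bounded away from zero, and $m\gtrsim m_0$. By \eqref{norm} and \eqref{K}, we also have $m\le Q\lesssim m_0$.

Now let $p$ be integral. Its nonzero components in the rational splitting have $|p_\ell|\gtrsim1$. Suppose that one of them has $\ell_j\ge0$ for all $j<k$. Then $\ell_j\ge-d_j$ for every $j$, and so $\|p\|\gtrsim m_0$. Hence, if $Q<c_0m_0$ with $c_0$ small, each nonzero component lies in $W^j_{-1}$ for some $j<k$. This space is the image of $N_{(j)}$, which annihilates $\Pi_k$. So $\la p,\Pi_k\ra=0$, and \eqref{trunc} gives $|Z_p|\lesssim\eta_*\|p\|$.

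(iii) Fix an integer $r\ge1$ such that $rN$ is integral, and put $p=rNq$. By \eqref{epsN},
\[
\|p\|\lesssim Q/y_*\le c_1m_0\,.
\]
For $c_1$ small, part (ii) applies to $p$ and gives $|Z_{Nq}|\lesssim\eta_*Q/y_*$. Insert this in \eqref{defect}, together with $\epsilon\lesssim\eta_*$ and $T\asymp1/y_*$. The result is $O(y_*\eta_*Q/m)$, which is \eqref{main} by \eqref{zeta}.
\end{proof}

\para{Bounds on the decay rates}
It was observed in \cite{CRV1} that the pattern is tied to the conjectured bounds on the slopes of the tower \cite{Sharpened} and of the species scale \cite{HVW,CCHI}. In our setting these bounds can be proved pointwise.

\begin{corollary}
For large $y_*$, and for every charge in Theorem \ref{thm2}(iii),
\begin{equation}\label{rates}
|\vz|^2\ge\frac12-O(y_*\eta_*)\,,\qquad \frac16-O\big(y_*^{-1/(2n)}\big)\le|\vZ|^2\le\frac12+O(\eta_*)\,.
\end{equation}
\end{corollary}

The lower bound on $|\vZ|$ uses the following lemma. Its limiting value is known for strictly hierarchical limits \cite{GV,BGH}. We need it when only one ratio is large, uniformly in all the others.

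\begin{lemma}\label{lem2}
Let $d_j\ge2$, and let $q\in W^j_{-2}$ be real and nonzero. Then $m\asymp Q$ and $|\vz|^2=\frac32+O(\rho_j^{-1/2})$.
\end{lemma}

\begin{proof}
We may compute $m/Q$ with $F_j$ in place of $F$, at a cost $O(\eta(y_j))$. Put $\sigma=\rho_j^{-1/2}$ if $\rho_j\ge y_0^2$, and $\sigma=1$ otherwise. Multiply $y_1,\dots,y_j$ by $s\ge\sigma$. This stays in the sector and only rescales $\rho_j$ by $s$. It produces a nilpotent orbit
\[
F_j(s)=e^{isM}F'\,,\qquad M=\sum_{i\le j}y_iN_i\,,\qquad Mq=0\,.
\]

Choose a basis $a_0,\dots,a_n$ of $F_0^2$ adapted to the complex splitting. Set $f_A=e^{t\cdot N}g_ja_A$ and $\mathcal G_{AB}=i\la f_A,\bar f_B\ra$. The entries of $\mathcal G$ are polynomials in $s$, while $w_A=\la q,f_A\ra$ is constant. Put $P_1=\mathcal G_{00}$ and $P_2=(-1)^n\det\mathcal G$. Evaluating in an orthonormal basis adapted to $H^{3,0}\oplus H^{2,1}$ gives
\[
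m^2=|w_0|^2/P_1\,,\qquad 2m^2-Q^2=w^\dagger\mathcal G^{-1}w\,.
\]
Therefore $P_3=Q^2P_1P_2$ is a polynomial, and $m^2/Q^2=|w_0|^2P_2/P_3$.

The polynomial $P_2$ is the Gram determinant of the $f_A$ in the Hodge norm. By \eqref{norm}, and Lemma \ref{lem1} with index $n$ applied to $g_j-1$, it is comparable to a monomial in the $\rho_i$. So $P_2(s)\asymp s^eP_2(1)$ for a fixed integer $e$. Likewise $P_1(s)\asymp s^{d_j}P_1(1)$ and $Q^2(s)\asymp s^{-d_j}Q^2(1)$, whence $P_3(s)\asymp s^eP_3(1)$.

Now let $R=\sum_ar_as^a$ be any polynomial with $R(s)\asymp s^eR(1)$ for $s\ge\sigma$. It has degree $e$. Its bound on $[\sigma,2\sigma]$ gives $|r_a|\lesssim\sigma^{e-a}R(1)$. Hence $r_e\asymp R(1)$ and $r_e=R(1)(1+O(\sigma))$. Applied to $P_2$ and $P_3$, this shows that $m^2/Q^2$ at $s=1$ is comparable to its limit as $s\to\infty$, and agrees with that limit up to a factor $1+O(\sigma)$.

It remains to find the limit. Since $q$ has lowest weight, the $SL_2$-orbit theorem \cite{Schmid} says that the limit is the value of $m^2/Q^2$ on the associated split orbit. There, the real irreducible summand containing $H^{3,0}$ is ${\rm Sym}^3E$ if $d_j=3$, and ${\rm Sym}^2E\otimes E'$ if $d_j=2$. Here $E$ and $E'$ are weight-one Hodge structures of rank two, and $M$ acts only on $E$. The real lowest weight vectors have the form $u\otimes u\otimes u$ or $u\otimes u\otimes u'$, with $u,u'$ real. A real vector has $(1,0)$ and $(0,1)$ parts of equal norm. So the Hodge components of $q$ have squared norms in the ratio $1:3:3:1$, and $Q^2=4m^2$. The claim follows from \eqref{zeta}.
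\end{proof}

\begin{proof}[Proof of the Corollary]
We have $\beta=\overline{\partial_aT}\,\partial_aT$. Equations \eqref{TP} and \eqref{beta} then give
\begin{equation}\label{Zlength}
|\vZ|^2=\frac{\beta}{2T^2}=\frac12\Big(1-\frac{PP''}{P'^2}\Big)+O(\eta_*)\,.
\end{equation}
For the upper bound it suffices to show $P''(y_*)\ge0$. By \eqref{Pgrowth}, $P$ has degree $d_k$ and positive leading coefficient. This settles $d_k\le2$. If $d_k=3$, then
\[
P''=\sum_{j\ge k}b_jy_j+O(1)\,,\qquad b_j=8\la N_k^2N_jg_ka_0,\overline{g_ka_0}\ra\,.
\]
The mixed Hodge--Riemann relations \cite{Cattani} state that $\la M_1M_2M_3a_0,\bar a_0\ra>0$ whenever $d_n=3$ and the $M_i$ are positive combinations of all the $N_j$. By continuity, $b_j\ge0$ at $z=0$. Moreover $b_k\ne0$ there, since $N_k^3a_0$ spans $W^k_{-3}$ and $\bar a_0\notin W^k_2$. As $y_j\le y_*$ for $j\ge k$, it follows that $P''>0$ for large $y_0$ and $y_*$.

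The bound on $|\vz|$ is trivial if $|\vz|>1$. Otherwise it follows from \eqref{main}, the upper bound on $|\vZ|$ and Cauchy--Schwarz.

Finally, if $d_k=1$, then \eqref{Zlength} gives $|\vZ|^2=\frac12+O(\eta_*)$. If $d_k\ge2$, choose $j\ge k$ with $\rho_j\ge y_*^{1/n}$. Lemma \ref{lem2} applies to $q_0\in W^j_{-2}$, and the lower bound follows from $|\vZ|\ge\vz\cdot\vZ/|\vz|$ for this charge.
\end{proof}

\para{Computing the cut-off by counting species}
In \cite{CRV1} the species scale is a string scale or a higher-dimensional Planck scale. We now compare $\Lambda$ with this definition. For $d_k=1$, the string of tension $T$ is the one identified with the emergent string \cite{LLW,HMWW}, so $\Lambda$ is the string scale itself.

The Planck scales are obtained by counting. A line of BPS charges generated by $q$ has about $\LSP/m$ sites below $\LSP$. A plane generated by $q$ and $p$ has about $\LSP^2/|\cA|$ sites, with $\cA=\im(\bar Z_qZ_p)$. Setting these numbers equal to $\LSP^{-2}$ gives the five- and six-dimensional Planck scales
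\begin{equation}
\Lambda_5=m^{1/3}\,,\qquad \Lambda_6=|\cA|^{1/4}\,.
\end{equation}

The relevant lines and planes lie in the spaces $W^j_{-2}$ with $d_j\ge2$. These spaces are isotropic by (H2). They are also nested, with $W^{j'}_{-2}\subset W^j_{-2}$ for $j<j'$. Indeed, if $d_{j'}=3$, then $W^{j'}_{-2}$ is the line through $q_0$. If $d_j=d_{j'}=2$, the image of $N_{(j)}^2$ lies in $W^{j'}_{-2}$, so the two planes coincide. There is thus at most one plane, and we define $\Lambda_6$ by a basis of its lattice.

Let $h\le k$ be the first index with $N_h\neq0$. The condition $y_hQ^2\ll1$ used below is the same as $Q\ll\Lambda$, unless a conifold-type saxion is much larger than $y_*$.

\begin{theorem}\label{thm3}
(i) For small $\delta$, all nonzero integral charges with $y_hQ^2\le\delta$ lie in a single $W^j_{-2}$. They are therefore mutually local and span a lattice of rank at most two. They have $|\vz|^2=\frac32+O(\delta^{1/(4n)})$.

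(ii) Each of them obeys the pattern up to $O(\delta^{1/(4n)})$, both with its own $\Lambda_5$ and with $\Lambda_6$ when the plane exists. The same holds for $q_0$, with error tending to zero, whenever $m_0/\Lambda\to0$.

(iii) For integral charges in the spaces $W^j_{-2}$ and large $y_*$, we have $\Lambda_5,\Lambda_6\gtrsim\Lambda$. If $d_k=2$, then $\Lambda_6\asymp\Lambda$. If $d_k=3$, then $\Lambda_5\asymp\Lambda$ for $q_0$.
\end{theorem}

\begin{proof}
(i) By \eqref{norm}, each nonzero rational component of such a charge has $\prod_{j\ge h}\rho_j^{\ell_j+1}\lesssim\delta$. All exponents are at least $-2$. So some index $j$ has $\ell_j\le-2$ and $\rho_j\ge c\,\delta^{-1/(2n)}$, with $c>0$ fixed. This index has $d_j\ge2$. Take the smallest $j$ for which $d_j\ge2$ and $\rho_j\ge c\,\delta^{-1/(2n)}$. By nesting, every component lies in this $W^j_{-2}$. Now apply Lemma \ref{lem2}.

(ii) By the definition of $\Lambda_5$ and by Theorem \ref{thm1}(b),
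\[
\vn\log m\cdot\vn\log\Lambda_5=\tfrac13|\vz|^2\,,\qquad \vn\log m\cdot\vn\log\Lambda_6=\tfrac14\big(|\vz|^2+\tfrac12\big)\,.
\]
Both equal $\frac12$ at $|\vz|^2=\frac32$. If $m_0/\Lambda\to0$, then by \eqref{K} the largest $\rho_j$ with $d_j\ge2$ diverges, and Lemma \ref{lem2} applies to $q_0$.

(iii) Lemma \ref{lem2} and Theorem \ref{thm2} give $m\asymp Q\gtrsim m_0\gtrsim\Lambda^3$. If $d_k=3$, then $m_0\asymp\Lambda^3$ by \eqref{K}. This proves the claims about $\Lambda_5$.

On the plane, the real linear map $u\mapsto Z_u$ has $|Z_u|\asymp\|u\|$. Its determinant therefore satisfies $|\cA|\asymp\|q\wedge p\|$. By \eqref{trunc}, lowering $y_1,\dots,y_{k-1}$ to $y_*$ changes $\cA$ only by a factor $1+O(\eta_*)$. So we may take $\rho_i=1$ for $i<k$. By (H2), every weight of $\wedge^2H$ is at least $-4$. Hence \eqref{norm} gives $|\cA|\gtrsim y_*^{-2}\asymp\Lambda^4$.

If $d_k=2$, then $q\wedge p$ has weight $-4$ for every $W^i$ with $i\ge k$. For $d_i=2$ this is clear. For $d_i=3$, the plane contains $W^i_{-3}$ and, being the image of $N_{(k)}^2$, lies in $W^i_{-1}$. Thus $|\cA|\asymp y_*^{-2}$.
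\end{proof}

The species scale, defined as the smallest of the string and Planck scales above, is therefore comparable to $\Lambda$ on every trajectory, and $N_{\rm sp}\asymp y_*$. The limit \eqref{pattern} holds with each of these definitions. The absence of power corrections is special to the string tension, since the toy model shows that $\Lambda_5$ has them.

\para{A BOTTOM-UP RATIONALE}
The sufficient conditions proposed in \cite{CRV1} fix the constant in \eqref{pattern} by assuming that some limit is a decompactification or an emergent string limit. The proof above finds it from low energy data instead.

First, supersymmetry gives the identity \eqref{identity}. It says that the product equals $\frac12$ up to instantons and the term $Z_{Nq}$. This term comes from the Witten effect \cite{Witten}: a particle carried around the string changes its charge from $q$ to $e^Nq$.

Second, the induced charge is smaller than the original one, $\|Nq\|\lesssim\Lambda^2\|q\|$. For a sufficiently light state, $Nq$ would thus fall below the scale $m_0$. But a fixed multiple of $Nq$ lies in the charge lattice, and lattice vectors that small have zero or exponentially small central charge. So the Witten term drops out.

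This explains why the pattern singles out the light towers. Heavier states can have a Witten effect, and \eqref{identity} gives their exact deviation.

\para{CONCLUSIONS}
We have proved the tower--species pattern for light BPS charges at all infinite distance boundaries of Calabi--Yau vector multiplet moduli spaces. It holds along arbitrary trajectories, with corrections exponentially small in $N_{\rm sp}$. The conjectured slope bounds \eqref{rates} hold with it.

The result has three limitations. It concerns the BPS mass of a given charge, and does not show that the charge is populated by a stable tower. It does not cover non-BPS towers, hypermultiplet limits or other dimensions, so the conjecture of \cite{CRV1} in full generality is not established here. It also makes no pointwise claim about the genus-one free energy \cite{HVWW}, which contains threshold logarithms from finitely many light fields.

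Only the first step of the rationale is specific to special geometry. It would be interesting to find its analogue in 4d $\mathcal N=1$ theories, where axionic strings are still BPS but particles are not.

\end{document}
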